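\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fM}{\mathfrak M}
\newcommand{\bD}{\mathbf D}\newcommand{\bQ}{\mathbf Q}\newcommand{\om}{\underline\omega}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\End}{End}
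\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Gal}{Gal}
\title{Eisenstein Congruences for Anticyclotomic $p$-adic $L$-functions at Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $f$ be a newform that is Eisenstein at $p$, and let $K$ be an imaginary quadratic field satisfying the Heegner hypothesis. When $p$ splits in $K$, Kriz proved a congruence between the Bertolini--Darmon--Prasanna $p$-adic $L$-function of $f$ and a Katz $p$-adic $L$-function. We remove the splitting hypothesis. The prime $p$ may be inert or ramified, may equal $2$, and may divide the level to any power. To do so we construct both sides as integral overconvergent functions near the boundary of the anticyclotomic character space. We prove that their $\mu$-invariants vanish outside one explicit exceptional case. This gives period-free congruences for central $L$-values and for generalized Heegner cycles of large $p$-power conductor. We also show that the congruence fails on Shimura curves.
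\end{abstract}
\maketitle
\tableofcontents

\section{Notation and Conventions}

Fix a prime $p$, embeddings of $\overline\Q$ in $\C$ and $\C_p$, and the valuation $v$ with $v(p)=1$. Put $\F=\overline\F_p$. Let $R\subset\C_p$ be the ring of integers of a sufficiently large finite extension of $W(\F)[1/p]$, with uniformizer $\varpi$. Gauss sums are denoted by $\mathfrak g$.

Let $K$ be imaginary quadratic, with discriminant $D_K$ and class number $h_K$. Let $w_K=|\cO_K^\times|/2$, and let $e$ be the ramification index of $p$. Put
$$\cO_n=\Z+p^n\cO_K,\qquad G=\varprojlim\Pic(\cO_n),\qquad \Gamma=(\cO_K\otimes\Z_p)^\times/\Z_p^\times .$$
For $n\ge1$, the image $\Gamma_n\subset\Gamma$ of $(\cO_n\otimes\Z_p)^\times$ has index $d_n=(p-(\frac{D_K}p))p^{n-1}$. Ideals prime to $p$ have classes in $G$. We map $\Gamma$ to $G$ so that $\alpha\in\cO_K$ goes to the class of $\alpha\cO_K$. Fix a decomposition $G=\Delta\times\sigma^{\Z_p}$ with $\Delta$ finite.

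For rational $0<r<1$ put
$$\cA_r(X)=\Big\{\sum_{i\in\Z}a_iX^i: a_i\in R,\ \lim_{i\to-\infty}(v(a_i)+ir)=\infty\Big\},\qquad \cA^\dagger(X)=\bigcup_r\cA_r(X).$$
The ring $\cA_r(X)$ is complete for the discrete valuation $w_r=\min_i(i+v(a_i)/r)$, and
\begin{equation}\label{value}
v(g(x))\ge w_r(g)\,v(x)\qquad(0<v(x)\le r).
\end{equation}
If $g\not\equiv0\bmod\varpi$, then $w_r(g)=\ord_X(g\bmod\varpi)$ for small $r$. Otherwise $w_r(g)\to\infty$ as $r\to0$. Hence $\cA^\dagger(X)$ is a discrete valuation ring with uniformizer $\varpi$ and residue field $\F((X))$. Successive approximation gives the following principle.
\begin{quote}
(LT) If $w_r(y_i-c_iX^i)>i$ with $c_i\in R^\times$ for all $i\in\Z$, then every element of $\cA_r(X)$ is uniquely $\sum a_iy_i$, with the same condition on the $a_i$ and the same formula for $w_r$.
\end{quote}
We write $T=\sigma-1$, $\Lambda=R[[T]]$ and $\Lambda^\dagger=\cA^\dagger(T)$. The units of $\Lambda^\dagger$ are its elements with $\mu$-invariant zero.

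\section{Introduction}

Kriz \cite[Theorem 3]{Kr} showed that a congruence between a newform and an Eisenstein series produces a congruence between the anticyclotomic $p$-adic $L$-function of \cite{BDP} and the square of a Katz $p$-adic $L$-function. The result was extended in weight two by Kriz and Li \cite{KL}. It supplies the analytic half of the proofs of the anticyclotomic main conjecture at Eisenstein primes in \cite{CGLS} and \cite{KY}. All of these works assume that $p$ splits in $K$.

At non-split $p$, there are $p$-adic $L$-functions due to Kriz \cite{Kr2} and, for odd $p$, to Andreatta and Iovita \cite{AI}. Those of \cite{AI} are locally analytic, one for each conductor $p^n$, and do not come with an integral Iwasawa-theoretic structure. A congruence of $q$-expansions then says little by itself, since both CM period sums may already be highly divisible by $p$. We supply such a structure and prove the congruence in it.

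\subsection{CM period sums}
Fix $k\ge2$ and an integer $M$ prime to $p$ whose prime factors split in $K$. Fix an ideal $\fM$ with $\cO_K/\fM=\Z/M$, and a character $\varepsilon$ modulo $M$ with $\varepsilon(-1)=(-1)^k$. Let $\cM$ be the module of forms in $\bigcup_aM_k(\Gamma_0(Mp^a),\varepsilon)$ with $q$-expansion in $R[[q]]$.

Let $\Sigma$ be the set of Hecke characters $\chi$ of the ideals prime to $p\fM$ such that, for some $j\ge1-k$ and some $n$,
$$\chi(\alpha\cO_K)=\varepsilon(\alpha\bmod\fM)\,\alpha^{k+j}\overline\alpha^{-j}\qquad(\alpha\in\cO_n\text{ prime to }p\fM).$$
The least such $n$ is denoted by $n(\chi)$. Put $\chi_j(\fa)=\chi(\fa)\Nm(\fa)^j$. Fix $\chi_0\in\Sigma$ with $j=0$; one exists because $\cO_K^\times/\pm1$ embeds in $\Gamma$. Then $\hat\chi=\chi/\chi_0$ extends to a continuous character $G\to\C_p^\times$. We call $\hat\chi|_\Delta$ the \emph{branch} of $\chi$, and we evaluate elements of $\Lambda^\dagger$ at $\chi$ by setting $T=\hat\chi(\sigma)-1$.

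Write $\cO_K=\Z+\Z\vartheta$ with $\vartheta\in\overline\fM$ and $\Im\vartheta>0$. Let $A_n=\C/\cO_n$ and $t_n=p^n\vartheta/M$, and let $\omega_n=\Omega_n\cdot2\pi i\,dz$ be a non-zero differential defined over $\overline\Q$. Give $x_n=(A_n,t_n,\omega_n)$ the $\Gamma_0(p^a)$-structure $\cO_{n-a}/\cO_n$. For $F\in\cM$ and large $n=n(\chi)$, set
\begin{equation}\label{period}
P_\chi(F)=\sum_{[\fa]\in\Pic(\cO_n)}\chi_j^{-1}(\fa)\,\partial^jF(\fa\star x_n).
\end{equation}
For $j\ge0$, $\partial^j$ is the Maass--Shimura operator. If $f$ is a newform, $P_\chi(f)$ is then the toric period whose square computes the central value $L(f,\chi^{-1},0)$ \cite{Wa,BDP,AI}.

For $j<0$, $\partial^j$ is a component of a $p$-adic primitive (Section \ref{sums}). If $k=2$, then $P_\chi(f)$ is the $p$-adic logarithm of a twisted trace of Heegner points. More generally, up to an explicit non-zero factor, it is a $p$-adic Abel--Jacobi image of a generalized Heegner cycle \cite{BDP}. For non-split $p$ this is proved in \cite{AI} when $k$ is even and $p$ is odd and prime to the level $N\ge5$. Our proofs use only \eqref{period}.

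\subsection{Main Results}
When $p$ splits, only the sign $+$ is allowed in what follows.

\begin{theorem}\label{exist}
There are signs $\sgn(\chi)$ and constants $\Omega(\chi)\in\C_p^\times$, defined for all $\chi\in\Sigma$ with $n(\chi)$ large, and $R$-linear maps $\cL_\nu^\pm:\cM\to\Lambda^\dagger$, indexed by the characters $\nu$ of $\Delta$, with the following property. For each $F\in\cM$ there is an $n_0$ such that
$$\cL_\nu^{\sgn(\chi)}(F)(\chi)=P_\chi(F)/\Omega(\chi)$$
for every $\chi\in\Sigma$ of branch $\nu$ with $n(\chi)\ge n_0$, whatever its infinity type.
\end{theorem}

For inert $p$ the sign is $(-1)^{n(\chi)}$. For ramified $p$ it is the normalized Gauss sum \eqref{sign}.

\begin{assumptions}\label{ass}
Let $f=\sum a_mq^m\in S_k(\Gamma_0(N),\varepsilon)$ be a normalized newform, where $k\ge2$ and $\varepsilon$ is unramified at $p$. Assume that every prime $\ell\ne p$ dividing $N$ splits in $K$. Take for $M$ a sufficiently high power of the prime-to-$p$ part of $N$.
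\end{assumptions}

Let $\fm\subset R$ be a non-zero proper ideal. Let $\psi_1,\psi_2$ be primitive Dirichlet characters, unramified outside $pN$, with $\psi_1\psi_2=\varepsilon$. We call $f$ \emph{Eisenstein of type $(\psi_1,\psi_2)$ modulo $\fm$} if
$$a_\ell\equiv\psi_1(\ell)+\psi_2(\ell)\ell^{k-1}\mod\fm\qquad\text{for all primes }\ell\nmid pN.$$
This is implied by Eisenstein descent in the sense of \cite{Kr}. Put
$$E^\flat=\sum_{p\nmid m}\sum_{d\mid m}\psi_1(m/d)\psi_2(d)d^{k-1}q^m\in\cM .$$
By Proposition \ref{katz}, $\cL^\pm_\nu(E^\flat)$ interpolates the Hecke $L$-values $L((\psi_1\circ\Nm)\chi^{-1},0)$. It is our Katz $p$-adic $L$-function. For $\ell\mid M$ let $\fl\mid\fM$ lie above $\ell$, and let $X_\ell\in\Lambda^\times$ be the function $\chi\mapsto\chi^{-1}(\overline\fl)$ on the branch $\nu$.

Call a sign \emph{exceptional} for $f$ if it is $-$, $|D_K|$ is a power of $p$, and $a_\ell\equiv0\bmod\varpi$ for all primes $\ell$ inert in $K$.

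\begin{theorem}[Main Theorem]\label{main}
Let $p$ be any prime, let $(f,K)$ satisfy Assumptions \ref{ass}, and let $\nu$ be any branch.
\begin{enumerate}
\item If $f$ is Eisenstein of type $(\psi_1,\psi_2)$ modulo $\fm$, then
$$\cL_\nu^\pm(f)\equiv\Xi\cdot\cL_\nu^\pm(E^\flat)\mod\fm\Lambda^\dagger,$$
where
$$\Xi=\prod_{\ell\mid M}\frac{(1-\psi_1(\ell)X_\ell)(1-\psi_2(\ell)\ell^{k-1}X_\ell)}{1-a_\ell X_\ell}\in(\Lambda^\dagger)^\times .$$
\item Whether or not $f$ is Eisenstein, $\cL_\nu^\pm(f)$ is a unit of $\Lambda^\dagger$ if and only if the sign is not exceptional.
\end{enumerate}
\end{theorem}

The two parts together give a statement in which no periods appear.

\begin{corollary}\label{ratio}
In the setting of Theorem \ref{main}(1), there are constants $C$ and $n_0$ such that every $\chi\in\Sigma$ of non-exceptional sign with $n(\chi)\ge n_0$ satisfies $P_\chi(f)P_\chi(E^\flat)\ne0$ and
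$$v\left(\frac{P_\chi(f)}{\Xi(\chi)P_\chi(E^\flat)}-1\right)\ge v(\fm)-\frac C{p^{n(\chi)}}.$$
\end{corollary}

One may ask whether the Heegner hypothesis away from $p$ can also be dropped. If an even number of primes $\ell\,\|\,N$ are inert, the $p$-adic $L$-function is built from a form $F'$ on a Shimura curve, as in \cite{Br}. Our construction applies to $F'$ (Section \ref{shimura}), and no choice of Euler factors makes the congruence true.

\begin{theorem}\label{nogo}
Suppose $p\nmid D_K$. Let $F'$ be a form over $R$, of weight $k$, level $M$ and character $\varepsilon$, on the Shimura curve of a quaternion division algebra ramified only at primes $\ell\ne p$ inert in $K$. If $\Theta,\Theta'$ lie in the group ring $R[G]$ and
$$\Theta'\cdot\cL_\nu^\pm(F')\equiv\Theta\cdot\cL_\nu^\pm(E^\flat)\mod\varpi,$$
then the image of $\Theta$ in $\Lambda/\varpi$ on the branch $\nu$ is zero.
\end{theorem}

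\begin{remark}
Theorem \ref{main} contains the congruence of \cite{Kr}. Under the hypotheses there, $\Xi$ is congruent to the Euler factor in \cite[Theorem 3]{Kr}, which lies in $\Lambda$. The usual square-root measures interpolate $P_\chi(F)$ at ramified $\chi$, up to a factor independent of $F$ \cite[\S3]{CH}. Their ratio is therefore $\cL^+_\nu(f)/\cL^+_\nu(E^\flat)$. Since $\fm\Lambda^\dagger\cap\Lambda=\fm\Lambda$, we get a congruence of measures, whose square is Kriz's.
\end{remark}

\begin{remark}
For non-split $p$, our functions live only near the boundary of the character space. We prove nothing about characters of small conductor, and in particular nothing about the Heegner point over $K$. We do not compute $n_0$ or $v(\Omega(\chi))$.
\end{remark}

\begin{remark}
Several ideas are borrowed. The passage from $q$-expansions to CM sums through stabilization is from \cite{Kr}. The use of overconvergence at CM points of large conductor is from \cite{AI}. Proposition \ref{finite} is modelled on the study of $\gamma-1$ on $D^{\psi=0}$ in the theory of $(\varphi,\Gamma)$-modules \cite{CC}. Signs, and periods defined by a local generator, occur for CM elliptic curves in \cite{Ru,BKO,BKNO}. The reduction of $\mu=0$ to an independence statement is Hida's \cite{Hi}; see \cite{Hs} for cusp forms. Hida's proof of independence uses Chai's rigidity at ordinary points. We use $\ell$-adic monodromy instead, in the spirit of \cite{Ed}.
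\end{remark}

Section \ref{prelim} expands modular forms on the boundary annuli of CM residue discs. Section \ref{construct} proves Theorem \ref{exist}, and Section \ref{proof} proves the Main Theorem. Section \ref{appl} treats Shimura curves and two examples.

\section{Preliminaries}\label{prelim}

\subsection{Deformation discs}\label{discs}
Let $\mathcal S$ be the category of elliptic curves $B/\F$ with an embedding $\cO_K\to\End(B)$. If $p\nmid D_K$, put $\sgn(B)=+$ when $\cO_K$ acts on $\mathrm{Lie}\,B$ through our fixed map $\cO_K\to\F$, and $\sgn(B)=-$ otherwise. If $p$ splits, keep only the curves of sign $+$.

By Deuring and Eichler (see \cite[\S1]{Gr2} for non-split $p$), $\mathcal S$ has $2h_K$ isomorphism classes if $p$ is inert, and $h_K$ otherwise. Each object has automorphism group $\cO_K^\times$. The isogenies $\pi_\fa:B\to\fa\star B=B/B[\fa]$, for $\fa$ prime to $p$, give a free action of the class group, which preserves signs when $p\nmid D_K$.

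Put $o=0$ if $p$ splits and $o=1$ otherwise. Let $\cB$ be the universal deformation of $B$, over $W(\F)[[u]]$. Choose $u$ and a basis $\mathbf e$ of the Hodge bundle $\om$ so that the Hasse invariant is $u^o\mathbf e^{p-1}$. If $o=0$, let $1+u$ be the Serre--Tate parameter. Put
$$L=\F((u)),\qquad L'=L(u^{o/(p-1)}),\qquad\mathbf a=u^{o/(p-1)}\mathbf e,$$
and normalize $\ord u=1$. The field $L'$ is a completion of the function field of an Igusa curve. On that curve the Kodaira--Spencer isomorphism sends $\mathbf a^2$ to $dq/q$. So the dual derivation $\theta=q\,d/dq$ of $L'$ satisfies
\begin{equation}\label{igusa}
\theta^p=\theta,\qquad dq/q=y\,du,\qquad\ord y=2o/(p-1).
\end{equation}

Let $D_r(B)=\cA_r(u)\mathbf e^k$. Throughout, $r$ is sufficiently small, and omitting the subscript means taking the union over $r$. We use three known facts.

\smallskip
(F1) By Serre--Tate theory, $(\cO_K\otimes\Z_p)^\times$ acts on $W(\F)[[u]]$ and on $\om$. Let $\gamma\equiv1\bmod p^m$ have class in $\Gamma_m\setminus\Gamma_{m+1}$. The ideal $(\gamma u-u)\subset\F[[u]]$ cuts out the locus to which $\gamma$ lifts. It equals $(u^{J+1})$, where
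$$J+1=p^m,\qquad 1+\frac{(p+1)(p^m-1)}{p-1},\qquad\frac{2(p^{m+1}-1)}{p-1}$$
for $p$ split, inert and ramified respectively. Moreover, no endomorphism of $B[p^\infty]$ outside $\Z_p$ lifts to $\F[[u]]$. For split $p$ this is read off from the Serre--Tate parameter. For non-split $p$ it is Keating's theorem \cite[Theorem 1.1]{Ke}. In all three cases,
\begin{equation}\label{rho}
\rho:=(p-1)(J+1)+2o=p\,e\,d_m.
\end{equation}

(F2) On the annulus $0<v(u)\le r$, the curve $\cB$ has canonical subgroups $C_a$ of order $p^a$, for $a$ up to any prescribed bound \cite[Chapter 3]{Ka}. Division by $C_1$ gives a map $\varphi$ to the annulus of $B^{(p)}$. Define $V:D_{pr}(B^{(p)})\to D_r(B)$ by $(Vh)(\cB,\omega)=h(\cB/C_1,\hat\pi^*\omega)$, where $\hat\pi:\cB/C_1\to\cB$ is the dual isogeny. It commutes with the action in (F1), and on $q$-expansions it is $q\mapsto q^p$. Let $u',\mathbf e'$ be the Frobenius twists of $u,\mathbf e$. Since $C_1$ lifts the kernel of Frobenius,
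\begin{equation}\label{frob}
\varphi^*u'\equiv u^p,\qquad\mathbf v:=V(\mathbf e'^k)\equiv u^{-ok}\mathbf e^k=(u^{-ok/(p-1)})^p\,\mathbf a^k\mod\varpi .
\end{equation}

(F3) The reduction $B_n$ of $A_n$ lies in $\mathcal S$. For $n\ge2$, the curves $\fa\star A_n$ are points with $v(u)=1/(ed_n)$ \cite{Gr}. For large $n$, the canonical subgroup $C_a$ of $A_n$ is $\cO_{n-a}/\cO_n$. Indeed, $\cO_{n-1}/\cO_n$ is the only subgroup of order $p$ stable under $\cO_n$.

\smallskip
For a point $x$ of the annulus, let $U_x$ be the disc $v(u-u(x))>v(u(x))$. By \eqref{frob}, $\varphi(U_x)\subset U_{\varphi x}$, and $U_x$ contains the fibre through $x$ of any fixed iterate of $\varphi$.

\subsection{The modules $\bD$ and $\bQ$}
Put $Q_r(B)=D_r(B)/VD_{pr}(B^{(p)})$. Consider rules $h$ that assign an element of $D_r(B)$ to each $B\in\mathcal S$ and each generator $t$ of $B[\fM]$. Let $\bD_r$ be the module of such rules that respect isomorphisms and satisfy $h(B,dt)=\varepsilon(d)h(B,t)$. Define $\bQ_r$ in the same way from $Q_r(B)$. Thus $\bQ_r$ is the sum, over the classes of $B$, of one eigenspace of $\cO_K^\times$ in $Q_r(B)$. Also $\bQ_r[1/p]=(\bD_r/V\bD_{pr})[1/p]$.

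A form $F\in\cM$ gives an element of $\bD$ by evaluation at $(\cB,t,C_a)$. It is integral by the $q$-expansion principle, because the Gauss norm at the boundary of the annulus is the supremum norm on the ordinary locus. The $p$-depletion $F^\flat=F-VU_pF$ has the same image in $\bQ$ as $F$.

Ideals prime to $p\fM$ act by $(\fa h)(x)=h(\fa\star x)$, where $\pi_\fa$ is lifted to an \'etale isogeny of $\cB$. A principal ideal $\alpha\cO_K$ acts as $\varepsilon(\alpha)$ times the action of $\alpha$ in (F1). In that action, $z\in\Z_p^\times$ acts on $D(B)$ by $z^k$. Hence $[\fa]=\chi_0^{-1}(\fa)\fa$ extends to a continuous action $g\mapsto[g]$ of $G$ on $\bD_r$ and $\bQ_r$.

\subsection{CM period sums on $\bQ$}\label{sums}
Let $\mathcal H$ be the relative de Rham cohomology, with Gauss--Manin connection $\nabla$. Let $h$ be a section of $\om^k$ on $U_x$, where $x$ is a CM point with differential $\omega$. Let $\eta$ span the other $K$-eigenline of $\mathcal H_x$, with $\langle\omega,\eta\rangle=1$.

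For $j\ge0$, use Kodaira--Spencer to view $\nabla^jh$ in $\Sym^{k+2j}\mathcal H$, and let $\partial^jh(x)$ be its coefficient of $\omega^{k+2j}$. On classical forms this is the Maass--Shimura derivative \cite[\S1]{BDP}. For $j=-1-i<0$, choose a section $\mathcal G$ of $\Sym^{k-2}\mathcal H$ on $U_x$ with $\nabla\mathcal G=h$, and put
$$\partial^jh(x)=\tfrac1{i!}\langle\mathcal G(x),\omega^i\eta^{k-2-i}\rangle .$$
In \eqref{period} we use the same primitive at the $p$ points of each $\Gamma_{n-1}/\Gamma_n$-orbit. These points form a fibre of $\varphi$, so they lie in one disc $U_x$.

An isogeny $\pi$ respects $\nabla$ and the CM eigenlines, and it multiplies $\langle\,,\rangle$ by its degree. With compatible primitives when $j<0$, this gives
\begin{equation}\label{isog}
\partial^j(\pi^*h)=(\deg\pi)^{-j}\,\pi^*(\partial^jh).
\end{equation}

\begin{lemma}\label{functional}
Fix a small $r$. For all $\chi\in\Sigma$ with $n=n(\chi)$ large, independently of $j$, formula \eqref{period} defines a continuous non-zero functional on $\bQ_r$. It satisfies $P_\chi([g]h)=\hat\chi(g)P_\chi(h)$.
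\end{lemma}

\begin{proof}
By the minimality of $n$, the twisted sum \eqref{period} kills every function $\phi$ on the CM points with
\begin{equation}\label{old}
\phi(\alpha\cO_K\star x)=\alpha^{k+2j}\phi(x)\qquad(\alpha\in\cO_{n-1}\text{ prime to }p,\ \alpha\equiv1\bmod M).
\end{equation}

Two primitives differ by a horizontal section, that is, by an element of $\Sym^{k-2}H^1_{\rm cris}(B)\otimes\C_p$. In crystalline cohomology, the basis attached to $\alpha\cO_K\star x$ is $(\alpha^{-1}\omega,\alpha\eta)$. So a horizontal section contributes a function satisfying \eqref{old}, and $P_\chi$ is well defined on $\bD_r$. It is continuous, being a finite combination of derivatives or of integrals inside discs.

The point $\varphi x$ has CM by $\cO_{n-1}$. By \eqref{isog}, $\partial^j(Vh)$ therefore satisfies \eqref{old}, and $P_\chi$ is defined on $\bQ_r$. Formula \eqref{isog} also gives $P_\chi(\fa h)=\chi(\fa)P_\chi(h)$. Equivariance under $G$ follows by continuity.

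For non-vanishing we may extend scalars. The curves $\fa\star A_n$ are pairwise non-isomorphic and have only the automorphisms $\pm1$. So polynomials in $u$, averaged over $\cO_K^\times$, realize arbitrary finite jets at these points. This settles $j\ge0$.

For $j<0$, Kodaira--Spencer shows that each section $g$ of $\om^{2-k}$ has a unique lift $\mathcal G$ to $\Sym^{k-2}\mathcal H$ with $\nabla\mathcal G\in\om^k$. The value $\mathcal G(x)$ determines, and is determined by, the $(k-2)$-jet of $g$ at $x$ (cf.\ \cite[\S4]{Co}). So the values of a primitive can also be prescribed.
\end{proof}

\section{Construction of the $p$-adic $L$-functions}\label{construct}

\subsection{Finiteness over $\Lambda^\dagger$}
Fix $m\ge\max(3,n(\chi_0))$ so large that $\Gamma_m$ embeds in $\sigma^{\Z_p}$. Its image is generated by some $\sigma^{p^{m'}}$. Represent this element by $\gamma\equiv1\bmod p^m$, and put
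$$S=([\gamma]-1)^{p-1}=((1+T)^{p^{m'}}-1)^{p-1}.$$
Here $[\gamma]$ acts on each $D_r(B)$ as in (F1), multiplied by a scalar congruent to $1$ modulo $\varpi$.

For $\chi\in\Sigma$ with $n(\chi)>m$, we have $\hat\chi(\gamma)=\zeta\cdot(\gamma/\overline\gamma)^j$, with $\zeta$ of exact order $p^{n(\chi)-m}$. So there is a constant $C_0>0$ such that
\begin{equation}\label{radius}
v(\hat\chi(\sigma)-1)=C_0\,p^{-n(\chi)}\qquad\text{for large $n(\chi)$ and all }j.
\end{equation}

\begin{proposition}\label{finite}
For small $r$, the action of $S$ makes $Q_r(B)$ a free $\cA_{\rho r}(S)$-module of rank $(p-1)ed_m$.
\end{proposition}

\begin{proof}
Put $b=\gamma u-u$ and $\fd=b\,d/du$. Since $J\ge p^3-1>p+1$, we have $\rho<pJ$.

We first work modulo $\varpi$. The derivation $\fd^p$ of $L$ equals $c\,\fd$ for some $c\in L$. It commutes with $\fd$, so $c\in\ker\fd=L^p$. Hence
\begin{equation}\label{scalar}
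(\fd^{p-1}-c)L\subset L^p.
\end{equation}
We claim that $\ord c=\rho$. Write $\fd=z\theta$, with $z=by$ and $y$ as in \eqref{igusa}. As $\gamma\equiv1\bmod p$, it fixes $\mathbf a$ and $dq/q$. Thus
$$y(u+b)(1+db/du)=y(u).$$
Taylor's formula gives $\ord(dz/du)\ge\ord y+2J$, that is, $\ord\fd z\ge\ord z+2J$. Each further application of $\fd$ raises the order by at least $J$, so $\ord\fd^{p-1}z\ge\ord z+pJ$. Hochschild's formula $(z\theta)^p=z^p\theta^p+(z\theta)^{p-1}(z)\,\theta$ and the identity $\theta^p=\theta$ give
$$c=z^{p-1}+\fd^{p-1}(z)/z.$$
The first term has order $\rho$ by \eqref{rho}, and the second has order at least $pJ$. The claim follows.

Now identify $D_r(B)$ with $\cA_r(u)$ using the basis $\mathbf v$. For $i=a+pl$ with $0\le a<p$, put $y_i=u^a(\varphi^*u')^l$. By \eqref{frob}, principle (LT) applies to the $y_i$. Those with $p\mid i$ span the image of $V$. The others form a topological basis of $Q_r(B)$ that computes the quotient valuation.

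Write $O(s)$ for an operator that raises $w_r$ by at least $s$. For small $r$ we have $w_r(b)=J+1$. By \eqref{frob} we also have $w_r([\gamma]\mathbf v/\mathbf v-1)\ge pJ\ge2J$. Taylor's formula gives $[\gamma]-1=\fd+O(2J)$, where $\fd=O(J)$. Therefore
$$S=\fd^{p-1}+O(pJ).$$
The logarithmic derivative of $\varphi^*u'$ is divisible by $\varpi$. So for small $r$, conjugation by $(\varphi^*u')^l$ changes $\fd$ by $O(2J)$, uniformly in $l$. Now apply \eqref{scalar} to the finitely many $u^a$, and lift elements of $L^p$ to $\varphi^*\cA^\dagger(u')$. After shrinking $r$, we find $c_0\in R^\times$ such that, in $Q_r(B)$,
$$w_r(Sy_i-c_0\,y_{i+\rho})>i+\rho\qquad\text{for all $i$ prime to $p$.}$$

By the argument of (LT), $S$ is bijective on $Q_r(B)$ and raises $w_r$ by exactly $\rho$. By the same argument, the $S^ly_i$ with $l\in\Z$, $0<i<\rho$ and $p\nmid i$ form a topological basis. Hence these $y_i$ form a basis over $\cA_{\rho r}(S)$. There are $\rho(p-1)/p=(p-1)ed_m$ of them.
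\end{proof}

Put $d=(p-1)p^{m'}$, so that $S\equiv T^d\bmod p$. By (LT), for small $r$ the ring $\cA_{\rho r/d}(T)$ is free over $\cA_{\rho r}(S)$ on $1,T,\dots,T^{d-1}$. So the action of $\sigma$ makes $\bQ_r$ a continuous $\cA_{\rho r/d}(T)$-module, finitely generated after inverting $p$. It also makes $\bQ$ a finite free $\Lambda^\dagger$-module. By Lemma \ref{functional}, \eqref{radius} and the density of Laurent polynomials, for $n(\chi)$ large in terms of $r$ we have
\begin{equation}\label{linear}
P_\chi(\lambda h)=\lambda(\chi)P_\chi(h)\qquad(\lambda\in\cA_{\rho r/d}(T),\ h\in\bQ_r).
\end{equation}

\begin{corollary}\label{rank}
The $\Lambda^\dagger$-rank of $\bQ$ is $|\Delta|$ if $p$ splits, and $2|\Delta|$ otherwise.
\end{corollary}

\begin{proof}
We first check that the $w_K$ eigenspaces of $\cO_K^\times$ in $Q(B)$ have equal rank over $\cA^\dagger(S)$. The rank of a saturated submodule is the number of classes modulo $\rho$ among the orders of its non-zero reductions in $L/L^p$. The group $\cO_K^\times/\pm1$ acts faithfully on $R[[u']]$, so each of its characters occurs on some $g\not\equiv0\bmod\varpi$. Multiplication by $\varphi^*g$ permutes the eigenspaces and shifts all orders by a constant. So the ranks are equal.

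Let $s$ be the number of classes in $\mathcal S$. Since $h_Kd_m/w_K=|\Pic(\cO_m)|=|\Delta|p^{m'}$, the rank of $\bQ$ over $\Lambda^\dagger$ is
$$\frac{s(p-1)ed_m}{w_K(p-1)p^{m'}}=\frac{se}{h_K}|\Delta|.\qedhere$$
\end{proof}

\subsection{Signs}\label{signs}

\begin{lemma}\label{signlemma}
There are complementary idempotents $\pr^\pm$ on $\bQ$, commuting with $G$ and $\Lambda^\dagger$, and signs $\sgn(\chi)$, such that $P_\chi=P_\chi\circ\pr^{\sgn(\chi)}$ for large $n(\chi)$. If $p$ is non-split, both signs occur on every branch with $n(\chi)$ arbitrarily large.
\end{lemma}

\begin{proof}
If $p\nmid D_K$, let $\pr^\pm$ be the projection to the components with $\sgn(B)=\pm$, and put $\sgn(\chi)=\sgn(B_n)$. For inert $p$ we have $B_n\cong B_0^{(p^n)}$, so this sign is $(-1)^n$.

Now let $p$ be ramified. Let $\kappa$ be the quadratic character of $\Z_p^\times$ that kills the norms from $(\cO_K\otimes\Z_p)^\times$, and let $p^c$ be its conductor. The class group acts simply transitively on the classes of $\mathcal S$. So we can fix signs with $\sgn(B_0)=+$ and $\sgn(\fa\star B)=\kappa(\Nm\fa)\sgn(B)$.

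We define twisting by $\kappa$ on the annulus. Put $\cB'=\cB/C_c$. Then $\cB'[p^c]$ is the direct sum of $\cB[p^c]/C_c$ and the canonical subgroup. Locally choose generators $P_1,P_2$ of these summands whose Weil pairing is a fixed primitive root of unity. Put $\cB_a=\cB'/\langle P_1+aP_2\rangle$ for $a\in\Z/p^c$.

A supersingular curve has only one subgroup scheme of order $p^c$. So the degree one quasi-isogeny $\pi_a:\cB=\cB_0\leftarrow\cB'\to\cB_a$ identifies the special fibres. In this way the $\cB_a$ are deformations of $B$, and they form the fibre of $\varphi^c$ through $\cB$. Set
$$\tau h=\mathfrak g(\kappa)^{-1}\sum_{a\in(\Z/p^c)^\times}\kappa(a)\,\pi_a^*h(\cB_a).$$
Changing $P_1$ multiplies $a$ by a square, so $\tau h$ is a well-defined analytic section. The operator $\tau$ is linear over functions pulled back by $\varphi^c$. Isogenies raise the Weil pairing to their degree, so $\tau\fa=\kappa(\Nm\fa)\fa\tau$.

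On overconvergent modular forms, with the root of unity suitably chosen, the same formula is the twist $\sum b_mq^m\mapsto\sum\kappa(m)b_mq^m$. By (LT), a basis of $D(B)$ over $(\varphi^c)^*\cA^\dagger$ is given by any $p^c$ elements whose reductions have distinct orders modulo $p^c$. By Riemann--Roch, these can be taken to be overconvergent forms of an auxiliary level with integral $q$-expansions: divide classical forms of large weight by a lift of a power of the Hasse invariant. Likewise, the image of $V$ is spanned by $V$ applied to such forms.

Checking on these generators, we see that the operators $(\tau^2\pm\tau)/2$ preserve $D_r(B)$, are continuous, kill the image of $V$, and induce complementary idempotents on $Q_r(B)$. This includes $p=2$, because on $q$-expansions they select the terms with $\kappa(m)=\pm1$. On the component $B$ put
$$\pr^\pm=(\tau^2\pm\sgn(B)\tau)/2.$$
These operators commute with $G$, and hence with $\Lambda^\dagger$.

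The fibre of $\varphi^c$ through $A_n$ is its orbit under $\Gamma_{n-c}/\Gamma_n$. So $\cB_a$ specializes to $\alpha_a\cO_K\star A_n$ for some $\alpha_a\in\cO_{n-c}$ prime to $p$ with $\alpha_a\equiv1\bmod M$. The isogeny to this curve is $\pi_a\circ\alpha_a$, as one sees on the special fibre. By \eqref{isog} and equivariance, $P_\chi\circ(\pr^+-\pr^-)=\sgn(\chi)P_\chi$, where
\begin{equation}\label{sign}
\sgn(\chi)=\frac{\sgn(B_n)}{\mathfrak g(\kappa)}\sum_a\kappa(a)\,\chi_j(\alpha_a\cO_K)\,\alpha_a^{-k-2j}.
\end{equation}
Since $\pr^+-\pr^-$ is an involution and $P_\chi\ne0$, this number is $\pm1$.

Finally, take $\chi=\chi_0\nu\xi$, with $\xi$ a character of $\sigma^{\Z_p}$ of large finite order. The sum in \eqref{sign} is then $\sum\kappa(a)\xi(\alpha_a)=\pm\mathfrak g(\kappa)$. Replacing $\xi$ by $\xi^l$, with $p\nmid l$, applies the Galois automorphism $\zeta\mapsto\zeta^l$ to this sum. This multiplies it by $\kappa(l)$, so both signs occur.
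\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Let $\bQ_\nu^\pm$ be the $\nu$-eigenspace of $\Delta$ in $\pr^\pm\bQ$. It is saturated in $\bQ$. Put $\mathcal N_\nu=\sum_{\delta\in\Delta}\nu(\delta)^{-1}[\delta]$. If $\chi$ has branch $\nu$ and sign $\pm$, then
$$P_\chi(\mathcal N_\nu\pr^\pm h)=|\Delta|\,P_\chi(h).$$
By Lemmas \ref{functional} and \ref{signlemma}, every $\bQ_\nu^\pm$ is therefore non-zero. By Corollary \ref{rank}, the number of these modules equals the rank of $\bQ$. So each is free of rank one over $\Lambda^\dagger$. Choose a generator $\mathbf g=\mathbf g_\nu^\pm$, and define
$$\mathcal N_\nu\pr^\pm h=\cL_\nu^\pm(h)\,\mathbf g\quad(h\in\bQ),\qquad\Omega(\chi)=P_\chi(\mathbf g)/|\Delta|.$$
By \eqref{linear}, $P_\chi(h)=\cL_\nu^\pm(h)(\chi)\,\Omega(\chi)$ once $n(\chi)$ is large in terms of $h$.

It remains to show that $\Omega(\chi)\ne0$. Fix a small $r$ and finitely many generators $h_i$ of $\bQ_r[1/p]$. For large $n(\chi)$, the last formula holds for all the $h_i$. Some $P_\chi(h_i)$ is non-zero, by Lemma \ref{functional} and \eqref{linear}. Hence $\Omega(\chi)\ne0$.\qed

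\section{Proof of the Main Theorem}\label{proof}

\subsection{Twisted traces of Eisenstein series}
The following is the analogue, for conductor $p^n$, of the computation in \cite[\S4.1]{Kr}. Write the conductor of $\psi_2$ as $\mathfrak f=p^b\Nm\mathfrak t$ with $\mathfrak t\mid\fM$, and let $\psi_2'$ be the prime-to-$p$ part of $\psi_2$.

\begin{proposition}\label{katz}
For $j\ge0$ and large $n=n(\chi)$, there is a root of unity $\zeta$ such that
$$P_\chi(E^\flat)=\zeta\cdot\frac{(\Nm\mathfrak t)^k\chi^{-1}(\overline{\mathfrak t})}{\mathfrak g(\overline{\psi_2'})}\cdot\frac{(k+j-1)!}{(2\pi)^{k+j}(p^n\sqrt{|D_K|})^j}\cdot\frac{L((\psi_1\circ\Nm)\chi^{-1},0)}{\Omega_n^{k+2j}}.$$
\end{proposition}

\begin{proof}
Write $\sim$ for equality up to a root of unity. By \eqref{old}, we may replace $E^\flat$ by the undepleted Eisenstein series $E$, even when $E$ is only nearly holomorphic. Apply $\partial^j$ termwise to \cite[Theorem 7.1.3]{Mi}. On an oriented lattice $\Z z_1+\Z z_2$ of covolume $A$, with differential $2\pi i\,dz$, this gives
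$$\partial^jE=\frac{\mathfrak f^k(k+j-1)!}{2(-2\pi i)^k\,\mathfrak g(\overline\psi_2)\,(-4\pi A)^j}\sum_{0\ne\beta=c\mathfrak fz_1+dz_2}\psi_1(c)\overline\psi_2(d)\,\frac{\overline\beta^{\,j}}{\beta^{k+j}}.$$
For $k=2$, insert $|\beta|^{-2s}$ and continue analytically to $s=0$.

At $x_n$ we take $(z_1,z_2)=(-1,p^n\vartheta)$, so $A=p^n\sqrt{|D_K|}/2$. The weight $\psi_1(c)\overline\psi_2(d)$ defines a Schwartz function $\prod\Phi_\ell$ on the finite ad\`eles of $K$. Passing to $\fa\star x_n$, with $\fa$ prime to $pM$, divides $A$ by $\Nm\fa$ and multiplies the weight by $\psi_1(\Nm\fa)$.

Put $\xi=(\psi_1\circ\Nm)\chi^{-1}$. The pairs $([\fa],\pm\beta)$ correspond to the finite id\`eles modulo $\hat\cO_n^\times$. So the sum over $\fa$ and $\beta$ unfolds to $2\prod_\ell Z_\ell$, where
$$Z_\ell=\sum_{x\in(K\otimes\Q_\ell)^\times/(\cO_n\otimes\Z_\ell)^\times}\Phi_\ell(x)\xi_\ell(x).$$

For $\ell\nmid pM$, this is the Euler factor $L_\ell(\xi,0)$. For $\ell\mid M$, use coordinates $(x_1,x_2)$ at $(\fl,\overline\fl)$. Up to a constant root of unity, $\Phi_\ell$ is the $\ell$-part of $\overline\psi_2(x_1)\psi_1(x_2/\mathfrak f)$ on $\Z_\ell\times\mathfrak f\Z_\ell$. Hence $\prod_{\ell\mid M}Z_\ell\sim\chi^{-1}(\overline{\mathfrak t})\prod_{\ell\mid M}L_\ell(\xi,0)$.

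At $p$ the Euler factor is $1$. Suppose $b=0$. The non-units of $\cO_n\otimes\Z_p$ are stable under $(\cO_{n-1}\otimes\Z_p)^\times$, on which $\xi_p$ is non-trivial. They contribute nothing, and $Z_p=1$.

Suppose $b>0$. The support of $\Phi_p$ is represented by $p^b(1+ap^{n-b}\vartheta)$ with $a\in(\Z/p^b)^\times$. For $n\ge2b$, the map $a\mapsto\xi_p(1+ap^{n-b}\vartheta)$ is a primitive additive character. Also $\xi_p(p)\sim p^{-k}$. So $Z_p\sim p^{-bk}\mathfrak g(\overline\psi_2)/\mathfrak g(\overline{\psi_2'})$. Multiplying the factors gives the formula.
\end{proof}

\subsection{Independence modulo $p$}
Let $I\subset G$ be the subgroup generated by the ideals prime to $p$. Fix $B\in\mathcal S$. Write $g\in G$ as $\fa\alpha$, with $\fa$ an ideal and $\alpha\in(\cO_K\otimes\Z_p)^\times$. Let $\cB_g$ be the deformation of $\fa\star B$ over $\F[[u]]$ for which $\pi_\fa\alpha$ lifts to an isomorphism $\cB[p^\infty]\to\cB_g[p^\infty]$. Transport $\mathbf a$ along this isomorphism, and choose any prime-to-$p$ level structure. We obtain a non-constant $L'$-point $\mathbf y_g$ of an Igusa curve.

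\begin{lemma}\label{indep}
Let $g_1,\dots,g_s$ lie in distinct cosets of $I$. Let $F_i$ be rational functions on Igusa curves of prime-to-$p$ levels. If $\sum F_i(\mathbf y_{g_i})=0$, then every $F_i$ is constant.
\end{lemma}

\begin{proof}
Write $g_i=\fa_i\alpha_i$. It suffices to treat $F_1$.

We first show that $\cB_{g_1}$ is not geometrically isogenous to $\cB_{g_i}$ for $i>1$. Such an isogeny would extend to the valuation ring of a finite extension of $L$. It would induce an endomorphism of $\cB[p^\infty]$, which is some $z\in\Z_p$ by (F1). On the special fibre we would get
$$z\alpha_i/\alpha_1\in(\End(B)\otimes\Q)\cap(K\otimes\Q_p)=K.$$
So $g_i/g_1\in I$, a contradiction.

Choose a large prime $\ell$ that splits in $K$. Let $\mathcal F_i$ be the function field of the $i$th Igusa curve with full level $\ell^\infty$ added, for a fixed value of the Weil pairing. The group $SL_2(\Q_\ell)$ acts on $\mathcal F_i$ through quasi-isogenies. The Tate module of $\cB_{g_i}$ is constant over $\F[[u]]$, so $\mathbf y_{g_i}$ gives an embedding $\iota_i:\mathcal F_i\to L'$. Let $\mathfrak P$ be the kernel of $\bigotimes_\F\mathcal F_i\to L'$. Let $H\subset SL_2(\Q_\ell)^s$ be its stabilizer. We exhibit two kinds of elements of $H$.

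Let $Z$ be the compositum of the $\iota_i\mathcal F_i$, and let $Z_0$ be the compositum of their level $\ell$ subfields. Then $\Gal(Z/Z_0)$ is a closed subgroup of $SL_2(\Z_\ell)^s$, and it lies in $H$. Its projections are open, because $Z_0$ is finitely generated over $\F$. Let $\mathfrak h$ be its Lie algebra, and let $\mathfrak k_i$ be the kernel of the $i$th projection $\mathfrak h\to\mathfrak{sl}_2$.

Suppose $\mathfrak k_1=\mathfrak k_i$ for some $i>1$. Then the two rational Tate modules are isomorphic over a finite extension of $Z_0$. Descend to a field finitely generated over $\F_p$. Its Galois group acts on the line of such homomorphisms by a character, whose square is trivial by comparison of determinants. After a quadratic extension, Zarhin's isogeny theorem \cite{Za}, valid in every positive characteristic, makes the two curves isogenous. This was excluded.

So each $\mathfrak k_i$ with $i>1$ surjects onto the first factor. The same then holds for $[\mathfrak k_2,[\mathfrak k_3,\dots]]\subset\bigcap_{i>1}\mathfrak k_i$. Hence $H$ contains $U\times1\times\dots\times1$ for some open subgroup $U\subset SL_2(\Q_\ell)$.

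Next, let $\beta_0$ generate a positive power of a prime above $\ell$, with $\beta_0\equiv1$ modulo $p$ and modulo all the levels. Put $\beta=\beta_0/\overline\beta_0$. By (F1), $\beta$ acts on $L'$, fixing $\mathbf a$. It commutes with $\pi_{\fa_i}\alpha_i$, so it lifts to a quasi-isogeny between $\cB_{g_i}$ and its pullback. Thus $\beta\circ\iota_i=\iota_i\circ\beta_i$, where $\beta_i\in SL_2(\Q_\ell)$ has as eigenvalues the two $\ell$-adic components of $\beta$. Therefore $(\beta_1,\dots,\beta_s)\in H$.

These eigenvalues are not units. So the conjugates of $U$ by the powers of $\beta_1$ cover two opposite unipotent subgroups, and these generate $SL_2(\Q_\ell)$. Hence $H\supset SL_2(\Q_\ell)\times1\times\dots\times1$.

Apply this group to the element $\sum F_i$ of $\mathfrak P$ and subtract. We find that $F_1$ is fixed by $SL_2(\Q_\ell)$. Its $q$-expansion is then invariant under $q\mapsto q^{\ell^{2a}}$ for some $a>0$, so it is constant.
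\end{proof}

\begin{proposition}\label{separate}
Let $F\in\cM$ and $\Theta\in R[G]$. Write $\Theta=\sum\Theta_g$, with the $\Theta_g$ supported on distinct cosets $gI$. If $\Theta\pr^\pm F=0$ in $\bQ/\varpi$, then each $\Theta_g\pr^\pm F=0$ in $\bQ/\varpi$.
\end{proposition}

\begin{proof}
Fix $(B,t)$. Each component of $\pr^\pm F$ is represented by a classical form, and ideals act by prime-to-$p$ isogenies. So $\Theta_g\pr^\pm F$ is represented modulo $\varpi$ by $F_g(\mathbf y_g)\mathbf a^k$, for a function $F_g$ on an Igusa curve.

By \eqref{frob}, such an element vanishes in $Q(B)/\varpi$ exactly when its coefficient of $\mathbf a^k$ is a $p$th power in $L'$. Thus $\sum\mathbf y_g^*dF_g=0$. The Kodaira--Spencer map depends only on the $p$-divisible group, up to $\Z_p^\times$. So $\mathbf y_g^*(dq/q)=c_g\,dq/q$ with $c_g\in\F_p^\times$, and
$$\sum c_g\,(\theta F_g)(\mathbf y_g)=0.$$
By Lemma \ref{indep}, each $\theta F_g$ is constant. Its $q$-expansion has no constant term, so it is zero. Hence $F_g$ is a $p$th power.
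\end{proof}

\subsection{Proof of Main Theorem}
\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $V_\ell$ be the operator $q\mapsto q^\ell$, and put
$$F_1=\prod_{\ell\mid M}(1-a_\ell V_\ell)f^\flat,\qquad F_2=\prod_{\ell\mid M}(1-\psi_1(\ell)V_\ell)(1-\psi_2(\ell)\ell^{k-1}V_\ell)E^\flat .$$
Both $q$-expansions are supported on indices prime to $pM$. At these indices they are congruent modulo $\fm$, by the Hecke recursions and the identity $\psi_1\psi_2=\varepsilon$. So $F_1-F_2\in\fm\cM$, and $\cL_\nu^\pm(F_1)\equiv\cL_\nu^\pm(F_2)\bmod\fm\Lambda^\dagger$.

The operator $V_\ell$ divides by $\cB[\fl]$ and transports the level structure and differential along the dual isogeny. That isogeny is $\pi_{\overline\fl}$. So $V_\ell$ acts in $\bD$ as $\overline\fl^{-1}$, and it multiplies $\cL_\nu^\pm$ by $X_\ell$.

The class of $\overline\fl$ has infinite order in $G$, so $X_\ell$ is non-constant modulo $\varpi$. Hence $1-aX_\ell$ is a unit of $\Lambda^\dagger$ for every $a\in R$. Since $f$ and $f^\flat$ agree in $\bQ$, the congruence follows.

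(2) As $\bQ_\nu^\pm$ is saturated, $\cL_\nu^\pm(f)$ is a unit exactly when $\mathcal N_\nu\pr^\pm f\ne0$ in $\bQ/\varpi$. By Proposition \ref{separate}, this holds if it holds for the part of $\mathcal N_\nu$ supported on $I$.

An ideal prime to $p$ is trivial in $G$ exactly when it has a rational generator. So $\Delta\cap I$ is the elementary $2$-group with basis the ramified primes $\mathfrak r\nmid p$. Give $B$ the level structures $B[\mathfrak r]$. The part of $\mathcal N_\nu f$ in question is then the expansion of
$$f_1=\prod_{\ell\mid D_K,\ \ell\ne p}(1+c_\ell V_\ell)f=q+\cdots,\qquad c_\ell\in R^\times .$$
A form with a unit coefficient of index prime to $p$ is not killed by $\theta$ modulo $\varpi$. It is therefore non-zero in $Q(B)/\varpi$. On a component with $\sgn(B)=\pm$, the projector $\pr^\pm$ keeps the coefficient of $q$. So we are done whenever such a $B$ exists.

By genus theory, the only remaining case is that $|D_K|$ is a power of $p$ and the sign is $-$. Then $f_1=f$, $\kappa=(\frac{D_K}\cdot)$, and $\pr^-f=\sum_{\kappa(m)=-1}a_mq^m$. If $a_\ell$ is a unit for some inert $\ell$, the same argument applies. Otherwise $\pr^-f\equiv0\bmod\varpi$. Indeed, each $m$ in the sum contains an inert prime $\ell$ to an odd power, and then $a_\ell\mid a_m$.
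\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
By Theorem \ref{main}, $\cL_\nu^\pm(f)$ and $\Xi\,\cL_\nu^\pm(E^\flat)$ are units of $\Lambda^\dagger$. So they have no zeros near the boundary. Their ratio is $1+\pi\lambda$, where $\pi$ generates $\fm$ and $\lambda\in\cA_r(T)$ for some $r$. Evaluate at $\chi$, and apply Theorem \ref{exist}, \eqref{value} and \eqref{radius}. There are only finitely many pairs $(\nu,\pm)$.
\end{proof}

\section{Applications and Complements}\label{appl}

\subsection{Shimura curves}\label{shimura}
Let $\mathfrak O\supset\cO_K$ be a maximal order in the quaternion algebra of Theorem \ref{nogo}. For $B\in\mathcal S$, the abelian surface $\mathfrak O\otimes_{\cO_K}B$ has multiplication by $\mathfrak O$. At each prime $\ell$ where $\mathfrak O$ splits, its $\ell$-divisible group is $B[\ell^\infty]^2$, functorially in $B$. So $t$ gives it a level $M$ structure, and by Serre--Tate theory its deformation disc is that of $B$.

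The form $F'$ therefore defines an element of $\bD$. The function $\cL_\nu^\pm(F')$ interpolates the CM period sums of $F'$ on the Shimura curve, with the same constants $\Omega(\chi)$.

\begin{proof}[Proof of Theorem \ref{nogo}]
The hypothesis says that
$$\Theta\mathcal N_\nu\pr^\pm E^\flat-\Theta'\mathcal N_\nu\pr^\pm F'=0\quad\text{in }\bQ/\varpi.$$
Differentiate as in the proof of Proposition \ref{separate}. We get a relation as in Lemma \ref{indep}, with additional terms from Igusa curves over Shimura curves.

The proof of that lemma still shows that each modular-curve term is constant. The new $\ell$-adic towers also carry an action of $SL_2(\Q_\ell)$ and have open monodromy. The element $\beta$ acts on them in the same way. The Tate module of each surface is the sum of two copies of a two-dimensional representation with cyclotomic determinant.

It only remains to exclude $\mathfrak k_1=\mathfrak k_i$ when the $i$th term comes from a surface. By Zarhin's theorem, that surface would be isogenous to $\cB_{g_1}^2$. The endomorphism algebra of the latter is $M_2(\Q)$, which contains no quaternion division algebra.

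As in Proposition \ref{separate}, we conclude that $\Theta\cdot\cL_\nu^\pm(E^\flat)\equiv0\bmod\varpi$. Since $E^\flat=q+\cdots$ and $p\nmid D_K$, the proof of Theorem \ref{main}(2) shows that $\cL_\nu^\pm(E^\flat)$ is a unit. The theorem follows.
\end{proof}

\subsection{Examples}
\begin{example}
Let $f=\varDelta$ be Ramanujan's form and $p=691$. Assumptions \ref{ass} hold for every $K$, and $\Xi=1$. No sign is exceptional, since $2$ is inert in $\Q(\sqrt{-691})$ and $a_2=-24$. So for every imaginary quadratic field, every $j\ge-11$ and all large $n(\chi)$,
$$v\big(P_\chi(\varDelta)/P_\chi(E_{12}^\flat)-1\big)\ge1-C\cdot691^{-n(\chi)},$$
where $C$ depends only on $K$. This includes $K=\Q(i)$, where $691$ is inert, and $K=\Q(\sqrt{-691})$, where it ramifies.
\end{example}

\begin{example}
Let $f$ be attached to $X_0(11)$, and take $p=5$ and $K=\Q(\sqrt{-7})$. Here $11$ splits and $5$ is inert. We have $\psi_1=\psi_2=1$ and $\Xi=1-11X_{11}$. Take $j=-1$. Then $P_\chi(f)$ is the logarithm of a twisted trace of Heegner points of conductor $5^n$. Weight two Eisenstein series are combinations of logarithmic derivatives of modular units, so $P_\chi(E^\flat)$ is a combination of logarithms of CM values of such units. By Corollary \ref{ratio}, both sums are non-zero for large $n$, and $P_\chi(f)/(\Xi(\chi)P_\chi(E^\flat))$ is congruent to $1$ modulo $5^{1-C/5^n}$.
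\end{example}

\end{document}
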